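\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Branch}{\textnormal{\textsc{Branch}}}

\title{Max-Cut with Multiple Cardinality Constraints\\ without Kernels or Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

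\begin{document}
\maketitle

\begin{abstract}
In Constrained Max-Cut, the vertices of a weighted graph are split into parts $V_1,\dots,V_c$, and we look for a heaviest cut with exactly $k_i$ vertices of each $V_i$ on one side. Makarychev, Pittu, and Vakilian (2025) gave an $(\alpha_{cc}-\eps)$-approximation, where $\alpha_{cc}\approx0.858$, in time $O\big(\min\{k/\eps,n\}^{\poly(c/\eps)}+\poly(n)\big)$, where $k=\sum_i k_i$ and $n$ is the number of vertices. Their proof combines an approximate kernel, the Lasserre hierarchy, and an information-theoretic analysis of conditioning.

We give a short proof that uses none of these tools. We take a minimum-norm solution of the basic SDP and branch on the top eigenvector of its covariance. The parallelogram law bounds the depth of the branching. Small values of $k_i$ need no preprocessing, because nearly integral variables can be left out of the Gaussian rounding. The resulting algorithm has the same approximation factor and runs in time $2^{\poly(c/\eps)}\cdot\poly(n)$.
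\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G=(V,E)$ be an undirected graph with $n$ vertices and positive edge weights $w_{uv}$. For $S\subseteq V$, write $\delta(S)$ for the weight of the edges with exactly one endpoint in $S$. Maximizing $\delta(S)$ is the \emph{Max-Cut} problem, which Goemans and Williamson~\cite{GW95} approximate within a factor of about $0.878$. This paper concerns the version in which $S$ must take a prescribed number of vertices from each of several groups.

\begin{defn}[Constrained Max-Cut~\cite{MPV25}]
An instance consists of a weighted graph $G$, a partition $V=\biguplus_{i\in[c]}V_i$, and integers $0\le k_i\le|V_i|/2$. A set $S$ is \emph{feasible} if $|S\cap V_i|=k_i$ for every $i$. The task is to maximize $\delta(S)$ over feasible sets. We denote the maximum by $\opt$ and put $k=\sum_i k_i$.
\end{defn}

For $c=1$, pipage rounding~\cite{AS04} gives a factor of $1/2$, which Feige and Langberg~\cite{FL01} improved by a small constant. Raghavendra and Tan~\cite{RT12} reached $\alpha_{cc}\approx0.858$ when $k=\Omega(n)$, by conditioning a solution of the Lasserre hierarchy (see also~\cite{BRS11}). Austrin and Stankovi\'c~\cite{AS19} proved a numerically matching hardness bound under the Unique Games Conjecture.

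Makarychev, Pittu, and Vakilian~\cite{MPV25} extended the factor $\alpha_{cc}-\eps$ to all $k$ and to several constraints. Theirs is the only earlier proof of this result that we know. It first uses an exchange argument to shrink each part to $O(k_i/\eps)$ vertices of high degree. It then solves $\poly(c/\eps)$ rounds of the Lasserre hierarchy on this kernel and conditions until the mutual information inside every part is small. The variance theorem of~\cite{RT12} shows that the rounded set is usually almost feasible, and a sampling lemma for submodular functions bounds the cost of correcting it.

\subsection{Our Results and Techniques}

We give a simpler proof of the main theorem of~\cite{MPV25} (Theorem~5 of the arXiv version, whose case $c=1$ is their Theorem~4). The proof also yields a better running time.

\begin{theorem}\label{thm:main}
For every $\eps>0$, a randomized algorithm for \textnormal{Constrained Max-Cut} always returns a feasible set $S$, satisfies $\EE[\delta(S)]\ge(\alpha_{cc}-\eps)\opt$, and runs in time $2^{\poly(c/\eps)}\cdot\poly(n)$. In particular, its running time is $O\big(\min\{k/\eps,n\}^{\poly(c/\eps)}+\poly(n)\big)$.
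\end{theorem}

Throughout, the degree of $\poly(n)$ is an absolute constant.

\paragraph{Our Techniques.}
We keep the general plan of~\cite{RT12,MPV25}: find an SDP solution with little correlation inside each part, round it with Gaussian thresholds, and correct the sizes. Two observations let us carry out this plan with the basic SDP on the original graph.

The first replaces the hierarchy. If the SDP covariance is large in some direction, we guess the projection of an optimal solution on that direction and add one linear constraint recording the guess. The new constraint removes a neighborhood of the current solution. If that solution had minimum norm, then the minimum norm must rise noticeably, and this can happen only a bounded number of times.

The second replaces the kernel. If an edge has an endpoint whose marginal is within $1/20$ of $0$ or $1$, then independent rounding already recovers a $0.9>\alpha_{cc}$ fraction of its SDP value. So only the other vertices need Gaussian rounding, and $V_i$ has at most $20k_i$ of them, however large it is.

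The correction step is then a deterministic rescaling followed by pipage rounding. Its cost is bounded in expectation, so there are no failure events to handle.

\smallskip
Several ingredients come from earlier work. Eigenvectors of the SDP covariance were used for disjunctive cuts by Saxena, Bonami, and Lee~\cite{SBL10} and for branching by Anstreicher~\cite{Ans22}. Minimum-norm SDP solutions appear in statistical estimation~\cite{HS17,KKK19,RY20}, and our depth bound is an energy increment argument like the one behind weak regularity~\cite{FK99}. Austrin, Benabbas, and Georgiou~\cite{ABG16} also control the balance of the cut through pairwise Gaussian correlations. Pipage rounding, and the comparison of independent rounding with a relaxation edge by edge, are from Ageev and Sviridenko~\cite{AS04}. Guruswami and Sinop~\cite{GS12} obtained running times of the form $2^{O(r)}\poly(n)$ for several $r$-round Lasserre algorithms by a recursive ellipsoid method.

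\subsection{Preliminaries}
\label{subsec:prelim}

\paragraph{Notation.}
Let $n_i=|V_i|$ and $I=\{i\in[c]:k_i\ge1\}$. For $y\in\RR^V$, put $y(V_i)=\sum_{v\in V_i}y_v$. A superscript $(i)$ restricts a vector to $V_i$ or a matrix to $V_i\times V_i$. The multilinear extension of $\delta$ is
\[
F(y)=\sum_{\{u,v\}\in E}w_{uv}\big(y_u(1-y_v)+y_v(1-y_u)\big),\qquad y\in[0,1]^V .
\]
An edge is cut by some feasible set if and only if it has an endpoint in a part indexed by $I$. We delete all other edges. If none remain, every feasible set is optimal. Otherwise we scale the total weight to $1$, and the heaviest edge shows that $n^{-2}\le\opt\le1$.

\paragraph{SDP Relaxation.}
For a symmetric matrix $X\in\RR^{V\times V}$, we always write $p$ for its diagonal and $C=X-pp^\top$ for its \emph{covariance}. Let $\cP$ be the set of symmetric matrices satisfying
\begin{align}
&C\succeq0, \label{eq:psd}\\
&\max\{0,\,p_u+p_v-1\}\le X_{uv}\le\min\{p_u,p_v\} &&\text{for all }u\ne v, \label{eq:pair}\\
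&p(V_i)=k_i &&\text{for all }i\in[c]. \label{eq:size}
\end{align}
By Schur complements, \eqref{eq:psd} says that $\left(\begin{smallmatrix}1&p^\top\\p&X\end{smallmatrix}\right)\succeq0$, so $\cP$ is convex. Since $C_{vv}=p_v(1-p_v)$, we have $p\in[0,1]^V$, and $\cP$ is compact. The objective is
\[
\val(X)=\sum_{\{u,v\}\in E}w_{uv}\,(p_u+p_v-2X_{uv}).
\]
If $x$ is the indicator vector of a feasible set $S$, then $xx^\top$ lies in $\cP$, has covariance $0$, and has value $\delta(S)$.

\paragraph{Gaussian Thresholds.}
Let $\Phi$ be the standard normal distribution function. The constant $\alpha_{cc}$ of~\cite{MPV25} is the worst ratio, on a single edge, of the rounding in~\cite[Algorithm~5.3]{RT12}. In our coordinates it reads as follows.

\begin{defn}[Raghavendra--Tan constant]\label{def:alpha}
Let $r,s\in(0,1)$ and $\max\{0,r+s-1\}\le t\le\min\{r,s\}$. Let $g,g'$ be jointly Gaussian, each standard, with correlation $(t-rs)/\sqrt{r(1-r)s(1-s)}$. Then $\alpha_{cc}$ is the largest constant such that, for all such $r,s,t$,
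\[
\PP\big[\text{exactly one of }g\le\Phi^{-1}(r)\text{ and }g'\le\Phi^{-1}(s)\text{ holds}\big]\ge\alpha_{cc}\,(r+s-2t).
\]
\end{defn}

The value $\alpha_{cc}\approx0.858$ comes from the computer-assisted analysis in~\cite{RT12}; see also~\cite[Section~4]{AS19}. Our proof needs only the definition and the bound $\alpha_{cc}\le8/9<0.9$, which follows by taking $r=s=1/2$ and $t=1/8$. We also use one classical inequality.

\begin{lemma}[Gebelein~\cite{Geb41}]\label{lem:gebelein}
Let $g,g'$ be jointly Gaussian, each standard, with correlation $\rho$. For bounded measurable $f,h:\RR\to\RR$,
\[
|\Cov(f(g),h(g'))|\le|\rho|\sqrt{\Var f(g)\cdot\Var h(g')}.
\]
\end{lemma}

Indeed, in the orthonormal Hermite basis the covariance equals $\sum_{d\ge1}\rho^d\hat f_d\hat h_d$, and the lemma follows from the Cauchy--Schwarz inequality.

As in~\cite{RT12,MPV25}, we treat convex optimization and Gaussian sampling as exact. Appendix~\ref{sec:precision} checks that the branching tolerates approximate solvers.

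\section{Uncorrelated Solutions of the Basic SDP}
\label{sec:branch}

In this section, we find a solution of large value whose covariance has no large eigenvalue inside any part. Fix $\eta>0$ such that $1/\eta$ is an integer.

\begin{defn}[$\eta$-flatness]
A solution $X\in\cP$ is \emph{$\eta$-flat} if $\lambda_{\max}(C^{(i)})\le\eta^2k_i$ for all $i\in I$.
\end{defn}

We measure progress by the following Euclidean seminorm on symmetric matrices:
\[
\|X\|^2=\sum_{i\in I}\left(\frac{\|X^{(i)}\|_F^2}{k_i^2}+\frac{\|p^{(i)}\|_2^2}{k_i}\right).
\]
To record the guess $a^\top x\approx b$, where $a\in\RR^V$ and $b\in\RR$, we use the linearization of $(a^\top x-b)^2$:
\begin{equation}\label{eq:q}
q_{a,b}(X)=a^\top Xa-2b\,a^\top p+b^2=a^\top Ca+(a^\top p-b)^2 .
\end{equation}
The first expression shows that $q_{a,b}$ is affine in $X$.

\paragraph{Branching Procedure $\Branch(K)$.}\mbox{}

\smallskip\noindent
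\textbf{Input:} A set $K\subseteq\cP$ defined by additional linear inequalities.\\
\textbf{Output:} An $\eta$-flat solution in $K$, or nothing.

\begin{enumerate}[leftmargin=*]
\item If $K$ is empty, return. Otherwise, compute $X\in K$ minimizing $\|X\|$.
\item If $X$ is $\eta$-flat, output it and stop the entire search.
\item Choose $i\in I$ with $\lambda_{\max}(C^{(i)})>\eta^2k_i$. Let $a$ be a top eigenvector of $C^{(i)}$, scaled to length $1/\sqrt{k_i}$ and extended by zeros to $V$. Thus $a^\top Ca>\eta^2$.
\item For each $b\in\{-1,-1+\eta,\dots,1\}$, call $\Branch(K_b)$, where $K_b=\{Y\in K:q_{a,b}(Y)\le\eta^2/2\}$.
\end{enumerate}

\begin{theorem}\label{thm:branch}
For $\tau\in\RR$, let $\cP_\tau=\{X\in\cP:\val(X)\ge\tau\}$. Then $\Branch(\cP_\tau)$ runs in time $2^{\poly(c/\eta)}\cdot\poly(n)$. If $\tau\le\opt$, it outputs an $\eta$-flat solution.
\end{theorem}

\begin{proof}
For $X\in\cP$, the block $X^{(i)}$ is positive semidefinite, so $\|X^{(i)}\|_F\le\tr X^{(i)}=k_i$. Also $\|p^{(i)}\|_2^2\le p(V_i)=k_i$. Hence $\|X\|^2\le2c$. By Lemma~\ref{lem:progress} below, the minimum of $\|X\|^2$ grows by at least $\eta^4/72$ at each level of the recursion. The depth is therefore at most $144c/\eta^4+1$. Each call solves one convex program and makes at most $2/\eta+1$ further calls, which gives the running time.

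Now let $\tau\le\opt$, let $x$ be the indicator vector of an optimal set, and put $X^*=xx^\top\in\cP_\tau$. Suppose that a call with $X^*\in K$ reaches Step~4. Since $|a^\top x|\le\|a\|_2\|x^{(i)}\|_2=1$, one of the values $b$ is within $\eta/2$ of $a^\top x$. By~\eqref{eq:q}, $q_{a,b}(X^*)\le\eta^2/4$, so $X^*\in K_b$. A search with no output would thus contain an infinite chain of calls, contradicting the depth bound.
\end{proof}

\begin{lemma}\label{lem:progress}
In Step~4, every $Y\in K_b$ satisfies $\|Y\|^2\ge\|X\|^2+\eta^4/72$.
\end{lemma}

\begin{proof}
Let $D=X-Y$, and let $d$ be its diagonal. By~\eqref{eq:q} we have $q_{a,b}(X)>\eta^2$, while $q_{a,b}(Y)\le\eta^2/2$. Since $|b|\le1$ and $a$ is supported on $V_i$ with length $1/\sqrt{k_i}$,
\[
\frac{\eta^2}{2}\le a^\top Da-2b\,a^\top d\le\frac{\|D^{(i)}\|_F}{k_i}+\frac{2\|d^{(i)}\|_2}{\sqrt{k_i}}\le3\|D\| .
\]
The midpoint of $X$ and $Y$ lies in $K$. By the minimality of $X$ and the parallelogram law,
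\[
\|X\|^2\le\Big\|\frac{X+Y}{2}\Big\|^2=\frac{\|X\|^2+\|Y\|^2}{2}-\frac{\|D\|^2}{4}.
\]
Hence $\|Y\|^2-\|X\|^2\ge\|D\|^2/2\ge\eta^4/72$.
\end{proof}

\section{Multiple Constraints}
\label{sec:main}

In this section, we round a flat solution and prove Theorem~\ref{thm:main}. One algorithm covers all values of $c$ and $k_1,\dots,k_c$.

\subsection{Algorithm}

\textbf{Input:} An instance normalized as in Section~\ref{subsec:prelim}, and $0<\eps\le1/2$.\\
\textbf{Output:} A feasible set $S$.

\begin{enumerate}[leftmargin=*]
\item \textbf{(SDP and Branching)}
Let $\eta=1/\lceil20c/\eps^2\rceil$. Run $\Branch(\cP_\tau)$ for $\tau=1,\,1-\eps,\,(1-\eps)^2,\dots$ until it outputs a solution $X$.

\item \textbf{(Rounding)}
Let $H=\{v:1/20\le p_v\le19/20\}$. Sample a centered Gaussian vector $g$ with covariance $C$, and set
\[
y_v=\begin{cases}
\mathbf 1\big[\,g_v/\sqrt{C_{vv}}\le\Phi^{-1}(p_v)\,\big]&\text{if }v\in H,\\
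p_v&\text{if }v\notin H.
\end{cases}
\]

\item \textbf{(Correction)}
Turn $y$ into a feasible set $S$ using Lemma~\ref{lem:correction}, and return $S$.
\end{enumerate}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:branch}, Step~1 stops no later than the first $\tau\le\opt$. Since $n^{-2}\le\opt\le1$, it tries $O(\eps^{-1}\log n)$ values and finds an $\eta$-flat $X$ with $\val(X)\ge(1-\eps)\opt$.

On parts with $k_i=0$, both $p$ and $y$ vanish. Let $\Delta=\max_{i\in I}|y(V_i)-k_i|/k_i$. Bounding the maximum of the squares by their sum, Lemma~\ref{lem:rounding}(2) gives $\EE[\Delta^2]\le20c\eta\le\eps^2$, and so $\EE[\Delta]\le\eps$. The set $S$ is feasible, so $\delta(S)\le\opt$. Thus, for every outcome of $y$, Lemma~\ref{lem:correction} gives
\[
F(y)\le(1+\Delta)^2\delta(S)\le\delta(S)+(2\Delta+\Delta^2)\opt .
\]
Taking expectations and applying Lemma~\ref{lem:rounding}(1),
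\[
\EE[\delta(S)]\ge\alpha_{cc}(1-\eps)\opt-3\eps\opt\ge(\alpha_{cc}-4\eps)\opt .
\]
Running the algorithm with $\eps/4$ gives the claimed factor in time $2^{\poly(c/\eps)}\cdot\poly(n)$.

By $AB\le A^2+B^2$, this time is at most $2^{\poly(c/\eps)}+\poly(n)$. We may assume $k\ge1$ and $\eps<0.9$, since otherwise any feasible set will do. Then $\min\{k/\eps,n\}>1.1$, and the last claim of the theorem follows.
\end{proof}

\begin{lemma}\label{lem:rounding}
If $X\in\cP$ is $\eta$-flat, then the vector $y$ of Step~2 satisfies:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\EE[F(y)]\ge\alpha_{cc}\val(X)$;
\item $\EE[(y(V_i)-k_i)^2]\le20\eta k_i^2$ for every $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\EE[y_v]=p_v$ for every vertex $v$.

We prove (1) edge by edge. If $u,v\in H$, the required inequality is Definition~\ref{def:alpha} with $(r,s,t)=(p_u,p_v,X_{uv})$. Suppose instead that $u\notin H$. Then $y_u$ is constant, so the edge contributes $p_u+p_v-2p_up_v$ in expectation, per unit weight. If $p_u<1/20$, this is at least $0.9(p_u+p_v)$. It is unchanged when $p$ is replaced by $1-p$, so if $p_u>19/20$ it is at least $0.9(2-p_u-p_v)$. By~\eqref{eq:pair}, both $p_u+p_v$ and $2-p_u-p_v$ are at least $p_u+p_v-2X_{uv}$. Since $0.9>\alpha_{cc}$, (1) follows.

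For (2), let $H_i=H\cap V_i$. By~\eqref{eq:size}, $|H_i|\le20k_i$. For $u,v\in H_i$, the correlation of $g_u$ and $g_v$ is $C_{uv}/\sqrt{C_{uu}C_{vv}}$, and the variances of $y_u$ and $y_v$ are $C_{uu}$ and $C_{vv}$. Lemma~\ref{lem:gebelein} therefore gives $|\Cov(y_u,y_v)|\le|C_{uv}|$. By flatness,
\[
\|C^{(i)}\|_F^2\le\lambda_{\max}(C^{(i)})\cdot\tr C^{(i)}\le\eta^2k_i^2 .
\]
Since $\EE[y(V_i)]=k_i$ and $y$ is constant outside $H$, the Cauchy--Schwarz inequality yields
\[
\EE[(y(V_i)-k_i)^2]\le\sum_{u,v\in H_i}|C_{uv}|\le|H_i|\cdot\|C^{(i)}\|_F\le20\eta k_i^2 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:correction}
Let $y\in[0,1]^V$ and $\Delta\ge0$ satisfy $|y(V_i)-k_i|\le\Delta k_i$ for all $i\in[c]$. Given $y$, one can find in polynomial time a feasible set $S$ with $F(y)\le(1+\Delta)^2\delta(S)$.
\end{lemma}

\begin{proof}
We first rescale each part. For $v\in V_i$, define $z_v$ by
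\[
z_v=\frac{k_i}{y(V_i)}\,y_v\quad\text{if }y(V_i)>k_i,
\qquad\qquad
1-z_v=\frac{n_i-k_i}{n_i-y(V_i)}\,(1-y_v)\quad\text{otherwise}.
\]
In either case $z(V_i)=k_i$, and the scaling factor lies in $[1/(1+\Delta),1]$. In the second case this uses $k_i\le n_i-k_i$. Hence $z\in[0,1]^V$, and every vertex satisfies both $y_v\le(1+\Delta)z_v$ and $1-y_v\le(1+\Delta)(1-z_v)$. Comparing term by term gives $F(y)\le(1+\Delta)^2F(z)$.

We finish with pipage rounding~\cite{AS04}. The sums $z(V_i)$ are integers, so if $z$ is not integral, some part contains two fractional coordinates $u$ and $v$. The function $t\mapsto F(z+t(e_u-e_v))$ has degree at most two, and its coefficient of $t^2$ is $2w_{uv}\ge0$ (zero if $\{u,v\}\notin E$). It is therefore convex. So we can move $z$ in one of the two directions until $z_u$ or $z_v$ reaches $0$ or $1$, without decreasing $F$ or changing any $z(V_i)$. After at most $n$ moves, we reach the indicator vector of a feasible set $S$, where $F$ equals $\delta(S)$.
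\end{proof}

\appendix

\section{Approximate Solvers}
\label{sec:precision}

We check that the procedure of Section~\ref{sec:branch} needs neither exact minimizers nor exact eigenvectors. Drop the rows and columns of the parts with $k_i=0$, which vanish on $\cP$, and work in the affine space defined by~\eqref{eq:size}. Let $X^0$ have diagonal $p_v=k_i/n_i$ for $v\in V_i$ and off-diagonal entries $p_up_v$. It satisfies~\eqref{eq:psd} and~\eqref{eq:pair} with slack at least $n^{-2}$.

Suppose that $\tau\le(1-\eps)\opt$, and follow the chain of calls containing $X^*$ from the proof of Theorem~\ref{thm:branch}. The matrix $X^*$ has slack at least $\eps n^{-2}$ in the value constraint and at least $\eta^2/4$ in every added constraint. These constraints are affine with bounded coefficients. Moving $X^*$ slightly toward $X^0$ therefore gives the center of a ball of radius $r=(\eps\eta/n)^{O(1)}$ that lies in every set of the chain.

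In time $\poly(n,c/\eta)$, the ellipsoid method~\cite{GLS88} either reports that $K$ contains no ball of radius $r$, or returns $X\in K$ with $\|X\|^2$ within $\eta^4/288$ of the minimum. In the first case we treat $K$ as empty, which never interrupts the chain. In the second case, the proof of Lemma~\ref{lem:progress} still gives an increment of $\eta^4/144$.

Likewise, an approximate eigenvector computation either certifies that $X$ is $2\eta$-flat, or finds a rational vector $a$ supported on some $V_i$ with $\|a\|_2^2\le1/k_i$ and $a^\top Ca>\eta^2$. No other property of $a$ is needed. It thus suffices to halve $\eta$ and to allow one more factor of $1-\eps$ in $\val(X)$, which is absorbed by rescaling $\eps$.

\end{document}
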